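\documentclass{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\freq}{\mathrm{freq}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}

\title{Infinite Testable Properties of Bounded-Degree Graphs Have Infinite
Hyperfinite Subproperties: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which properties of bounded-degree graphs can be tested with a constant number
of queries? Fichtenberger, Peng and Sohler (SODA 2019) found a necessary
condition: such a property, if infinite, has an infinite hyperfinite
subproperty. The same is true of the complement of a non-trivially testable
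property. Their proof relies on the theorem of Benjamini, Schramm and Shapira
that hyperfiniteness can be read off from local statistics.

We give a short proof of both statements that needs neither this theorem nor any
other result from the literature. As in the original proof, a large graph is
replaced by disjoint copies of a small graph that looks the same to the tester.
The new step is to choose the small graph \emph{among the graphs built in the
previous round}. The partitions found in earlier rounds are then copied along
with the graph, and do not have to be recovered from its local statistics.
\end{abstract}

\section{Introduction}

A property tester looks at a few vertices and edges of a huge graph and has to
tell whether the graph has a given property or is far from having it. The
property is called \emph{testable} if this can be done with a number of queries
that does not grow with the graph. For dense graphs, the testable properties
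have been characterized by Alon, Fischer, Newman and Shapira~\cite{AFNS09}.

We work in the bounded-degree model of Goldreich and Ron~\cite{GR02}, where the
tester reads entries of adjacency lists. Here a central role is played by
\emph{hyperfinite} graphs, which fall into pieces of bounded size once a few
edges are deleted. Benjamini, Schramm and Shapira~\cite{BSS10} used this notion
to test minor-closed properties, and Newman and Sohler~\cite{NS13} proved that
all hyperfinite properties are testable. The converse fails, as connectivity
shows. Fichtenberger, Peng and Sohler~\cite{FPS19} proved a partial converse,
and the purpose of this paper is to give a simpler proof of it.

\subsection{Our Results}

We fix an integer $d\ge1$. All graphs are finite and simple and have maximum
degree at most $d$. The \emph{order} $|G|$ of a graph $G$ is its number of
vertices.

\begin{definition}
For $\eps\ge0$ and $s\ge1$, a graph $G$ is \emph{$(\eps,s)$-hyperfinite} if it
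has a set of at most $\eps d|G|$ edges whose deletion leaves only components of
order at most $s$. A set of graphs is \emph{hyperfinite} if for each $\eps>0$
there is an $s$ for which all its members are $(\eps,s)$-hyperfinite.
\end{definition}

A testable property is \emph{non-trivially testable} if, for some $\eps>0$,
infinitely many graphs are $\eps$-far from it. The main theorem of~\cite{FPS19}
reads as follows.

\begin{theorem}[Fichtenberger, Peng and Sohler]\label{thm:main}
Let $\Pi$ be a testable property of graphs of maximum degree at most $d$.
\begin{enumerate}
\item If $\Pi$ is infinite, then it has an infinite hyperfinite subproperty.
\item If $\Pi$ is non-trivially testable, then its complement has an infinite
hyperfinite subproperty.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:main} from the definitions. The tester may be
adaptive, have two-sided error, and depend arbitrarily on the order of the
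input. We also obtain the two refinements that appear in the proofs
in~\cite{FPS19}: the first subproperty has a graph of every order that occurs in
$\Pi$, and the graphs in the second have components of bounded order.

\subsection{Our Techniques}

The starting point is taken from~\cite{FPS19}. By a compactness argument of
Alon~\cite[Proposition~19.10]{Lov12}, a large graph $G\in\Pi$ has almost the
same local statistics as some graph $H$ of bounded order. A tester cannot tell
$G$ from a disjoint union of copies of $H$, so this union is $\eps$-close to
some $G'\in\Pi$. Thus $G'$ is $(\eps,|H|)$-hyperfinite. This handles one value
of $\eps$, and the difficulty is to handle all values with the same graphs.

In~\cite{FPS19} the step is repeated with smaller and smaller $\eps$. All that
is known about $H$ there is its order and its local statistics, so each round
discards the partitions found before. They are recovered
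by~\cite[Theorem~2.2]{BSS10}, which says that a graph whose local statistics are
close enough to those of an $(\eps,s)$-hyperfinite graph is
$(4\eps\log(4d/\eps),s)$-hyperfinite. To apply it, one has to bound the effect
of edge modifications on the statistics, and to choose the radii and accuracies
of all rounds so that the accumulated error stays small at every earlier scale.

We use the fact that the compactness argument works inside \emph{any} set of
graphs. Hence we can take $H$ from the output of the previous round. Then $H$
already carries the earlier partitions, and so does a union of copies of $H$. In
round $i$ we move this union back into $\Pi$ at a cost of $2^{-i}$, and the
analysis consists of summing a geometric series. The theorem of~\cite{BSS10},
the perturbation bound and the schedule of radii and accuracies all drop out.
In place of the canonical tester of~\cite{FPS19} we need only one inequality
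(Lemma~\ref{lem:local}), which we prove directly.

\subsection{Other Related Work}

We know of no proof of Theorem~\ref{thm:main} other than that of~\cite{FPS19}.
Adler, K\"ohler and Peng~\cite{AKP23} use a single round of the replacement
argument to show that a first-order definable class of expanders is not
testable, and also deduce this from~\cite{FPS19}; see~\cite{Gol24} for a survey
of their work. The locality of hyperfiniteness goes back to
Schramm~\cite{Sch08}.

Our three tools are variants of known facts. Lemma~\ref{lem:copy} is the
observation behind Elek's result that a graph sequence is hyperfinite if it is
Cauchy in the edit distance between disjoint
multiples~\cite[Proposition~2.3]{Ele07}. Lemma~\ref{lem:local} expresses the
idea of the canonical testers of~\cite{GR11,CPS16,FPS19}. Lemma~\ref{lem:small}
combines Alon's argument with the blow-up graphs of~\cite{FPS19}. Our
contribution is the recursion in Section~\ref{sec:first}, which shows that these
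facts suffice.

\section{Preliminaries}

A \emph{property} is a set of graphs closed under isomorphism, and a
\emph{subproperty} is a subset that is again a property. Graphs are counted up
to isomorphism, so a property is infinite exactly when its graphs have unbounded
order. Two graphs of the same order $n$ are \emph{$\eps$-close} if their vertex
sets can be identified so that their edge sets differ in at most $\eps dn$
edges. A graph is \emph{$\eps$-far} from $\Pi$ if it is $\eps$-close to no
member of $\Pi$.

A \emph{presentation} of a graph of order $n$ consists of a bijective labelling
of its vertices by $1,\dots,n$ and an ordering of the neighbors of each vertex.
A \emph{$q$-query algorithm}, where $q\ge1$, is a randomized algorithm that is
given $n$, makes at most $q$ queries to a presentation, and then accepts or
rejects. A query names a label and an index $i\le d$. The answer is the label of
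the $i$-th neighbor of the named vertex, or $\bot$ if there is none.

\begin{definition}
An \emph{$\eps$-tester} for $\Pi$ is an algorithm that accepts each presentation
of a graph in $\Pi$, and rejects each presentation of a graph that is $\eps$-far
from $\Pi$, with probability at least $2/3$. The property $\Pi$ is
\emph{testable} if for each $\eps>0$ it has a $q$-query $\eps$-tester for some
$q=q(\eps,d)$.
\end{definition}

Let $p_\cA(G)$ be the probability that an algorithm $\cA$ accepts a uniformly
random presentation of $G$. If $\cA$ is an $\eps$-tester for $\Pi$, then
averaging over presentations gives
\begin{equation}\label{eq:tester}
p_\cA(G)\ge\tfrac23\ \text{ if } G\in\Pi,
\qquad
p_\cA(G)\le\tfrac13\ \text{ if $G$ is $\eps$-far from }\Pi .
\end{equation}

\paragraph{Discs and frequency vectors.}
The \emph{$q$-disc} of a vertex $v$ is the subgraph induced by the ball of
radius $q$ around $v$, with $v$ as its root. Such a ball has at most $(d+1)^q$
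vertices, so there are finitely many isomorphism types of $q$-discs. The
\emph{frequency vector} $\freq_q(G)$ is the distribution of the type of the
$q$-disc of a uniformly random vertex of $G$.

\paragraph{Blow-up graphs.}
The \emph{blow-up} $H^{[n]}$ of a graph $H$ is the disjoint union of
$\lfloor n/|H|\rfloor$ copies of $H$, padded with fewer than $|H|$ isolated
vertices so that its order is $n$.

\section{Hyperfinite Subproperties from Testability}

We collect three tools in Section~\ref{sec:tools} and derive the two parts of
Theorem~\ref{thm:main} in Sections~\ref{sec:first} and~\ref{sec:second}.

\subsection{Basic Tools}\label{sec:tools}

The first tool says that a partition of $H$ passes to every graph near a blow-up
of $H$.

\begin{lemma}\label{lem:copy}
If $H$ is $(\alpha,s)$-hyperfinite and $G$ is $\beta$-close to $H^{[n]}$, then
$G$ is $(\alpha+\beta,s)$-hyperfinite.
\end{lemma}

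\begin{proof}
Delete the at most $\beta dn$ edges of $G$ that are not in $H^{[n]}$. In each of
the at most $n/|H|$ copies of $H$, deleting at most $\alpha d|H|$ further edges
leaves only components of order at most $s$.
\end{proof}

The second tool is the standard fact that an algorithm with few queries sees
only the frequency vector. Its proof is given in Section~\ref{sec:local}.

\begin{lemma}\label{lem:local}
If $\cA$ is a $q$-query algorithm and $G,G'$ are graphs of order $n$, then
\[
|p_\cA(G)-p_\cA(G')|\le q\,\norm{\freq_q(G)-\freq_q(G')}+\frac{q^2(d+1)^{2q}}{n}.
\]
\end{lemma}

The third tool supplies the small graphs. What matters for us is that $H$ lies
in the same set $\cF$ as $G$.

\begin{lemma}\label{lem:small}
Let $\cA$ be a $q$-query algorithm and $\cF$ a nonempty set of graphs. There is
an integer $s$ such that for every $n$ and every $G\in\cF$ of order $n$, some
$H\in\cF$ with $|H|\le s$ satisfies
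\[
|p_\cA(G)-p_\cA(H^{[n]})|<\tfrac13 .
\]
\end{lemma}

\begin{proof}
Split the simplex of distributions on $q$-disc types into finitely many cells of
$\ell_1$-diameter at most $1/(6q)$. For each cell that contains the frequency
vector of a graph in $\cF$, select one such graph. Let $\cB\subseteq\cF$ be the
finite set of selected graphs, and let $h$ be their largest order. Put
$s=6\bigl(2qh+q^2(d+1)^{2q}\bigr)$, so that $s\ge h$.

Let $G\in\cF$ have order $n$. If $n\le s$, take $H=G$, for which $H^{[n]}=G$.
Otherwise take the graph $H\in\cB$ selected for the cell of $\freq_q(G)$. Since
$H^{[n]}$ consists of copies of $H$ and fewer than $h$ other vertices, we have
$\norm{\freq_q(H)-\freq_q(H^{[n]})}\le 2h/n$. Lemma~\ref{lem:local} now gives
\[
|p_\cA(G)-p_\cA(H^{[n]})|
\le q\Bigl(\frac1{6q}+\frac{2h}{n}\Bigr)+\frac{q^2(d+1)^{2q}}{n}
=\frac16+\frac{s}{6n}<\frac13 . \qedhere
\]
\end{proof}

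\subsection{An Infinite Testable Property Has an Infinite Hyperfinite Subproperty}
\label{sec:first}

The next lemma implies the first part of Theorem~\ref{thm:main}.

\begin{lemma}
Every nonempty testable property $\Pi$ has a hyperfinite subproperty $\Pi'$ that
contains a graph of every order occurring in $\Pi$.
\end{lemma}

\begin{proof}
We define subproperties $\cF_1,\cF_2,\dots$ of $\Pi$, each containing a graph of
every order occurring in $\Pi$. Let $\cF_1=\Pi$. Given $\cF_i$, apply
Lemma~\ref{lem:small} to a constant-query $2^{-i}$-tester $\cA$ for $\Pi$ and
the set $\cF_i$. Call the resulting bound $s_i$, enlarged if necessary so that
$s_i\ge i$, and put
\[
\cF_{i+1}=\bigl\{G\in\Pi:\ G\text{ is $2^{-i}$-close to a blow-up of some }
H\in\cF_i\text{ with }|H|\le s_i\bigr\}.
\]
No order is lost in this step. Indeed, let $G\in\cF_i$ have order $n$, and let
$H\in\cF_i$ be the graph given by Lemma~\ref{lem:small}. As $p_\cA(G)\ge2/3$, we
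have $p_\cA(H^{[n]})>1/3$. By~\eqref{eq:tester}, $H^{[n]}$ is $2^{-i}$-close to
a graph in $\Pi$. That graph has order $n$ and belongs to $\cF_{i+1}$.

Fix $i$. A graph of order at most $s_i$ is $(0,s_i)$-hyperfinite, so by
Lemma~\ref{lem:copy} all graphs in $\cF_{i+1}$ are $(2^{-i},s_i)$-hyperfinite.
By the same lemma, if all graphs in $\cF_j$ are $(\alpha,s_i)$-hyperfinite, then
all graphs in $\cF_{j+1}$ are $(\alpha+2^{-j},s_i)$-hyperfinite. Since
$2^{-i}+2^{-i-1}+\dots=2^{1-i}$, induction on $j$ shows that
\begin{equation}\label{eq:scales}
\text{for all $j>i$, every graph in $\cF_j$ is $(2^{1-i},s_i)$-hyperfinite.}
\end{equation}

Now take the diagonal $\Pi'=\{G: G\in\cF_{|G|}\}$. This subproperty contains a
graph of every order occurring in $\Pi$. Each $G\in\Pi'$ is
$(2^{1-i},s_i)$-hyperfinite for every $i$: this follows from~\eqref{eq:scales}
if $|G|>i$, and from $|G|\le i\le s_i$ otherwise. Hence $\Pi'$ is hyperfinite.
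\end{proof}

\subsection{So Does the Complement of a Non-Trivially Testable Property}
\label{sec:second}

The second part of Theorem~\ref{thm:main} needs only one round, as it does
in~\cite{FPS19}.

\begin{lemma}
If $\Pi$ is non-trivially testable, then for some $s$ the $(0,s)$-hyperfinite
graphs outside $\Pi$ form an infinite property.
\end{lemma}

\begin{proof}
Choose $\eps>0$ such that the set $\cF$ of graphs that are $\eps$-far from $\Pi$
is infinite. Apply Lemma~\ref{lem:small} to a constant-query $\eps$-tester $\cA$
and $\cF$ to obtain $s$. If $G\in\cF$ has order $n$, then $p_\cA(G)\le1/3$, so
$p_\cA(H^{[n]})<2/3$ for some $H$ with $|H|\le s$. The graph $H^{[n]}$ is
$(0,s)$-hyperfinite, and by~\eqref{eq:tester} it is not in $\Pi$. This happens
for infinitely many $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:local}}\label{sec:local}

\begin{proof}
Order the adjacency lists of $G$ uniformly at random, and draw independent
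uniformly random vertices $x_1,\dots,x_q$ of $G$. We run $\cA$ and assign labels
only when they are needed.
\begin{itemize}
\item If the $j$-th query names an unused label, give this label to $x_j$, or to
a uniformly random unlabelled vertex if $x_j$ already has a label.
\item If the answer to a query is an unlabelled vertex, give it a uniformly
random unused label.
\end{itemize}
Since $x_j$ plays no role before the $j$-th query, the first rule picks a
uniformly random unlabelled vertex. So the two rules expose a uniformly random
labelling one vertex at a time, and the run accepts with probability $p_\cA(G)$.

Let $D_j$ be the $q$-disc of $x_j$. Two discs meet only if their roots are
within distance $2q$. Hence $D_1,\dots,D_q$ are pairwise disjoint except with
probability at most $\eta=\binom q2(d+1)^{2q}/n$.

Condition on a choice of $x_1,\dots,x_q$ with disjoint discs. By induction on
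$j$, the vertex $x_j$ is unlabelled before the $j$-th query, and after that
query all labelled vertices are within distance $j$ of $\{x_1,\dots,x_j\}$. In
particular, each queried vertex is within distance $q-1$ of a root, so its whole
adjacency list lies in the disc of that root. The run can therefore be simulated
from $n$ and the types of the discs alone. Thus the conditional acceptance
probability is a function $a(D_1,\dots,D_q)\in[0,1]$ of these types, and the
function $a$ is the same for all graphs of order $n$. Set $a=0$ on tuples of
types that never arise from disjoint discs. Removing the conditioning, we get
\[
\bigl|\,p_\cA(G)-\mathbb{E}\,a(D_1,\dots,D_q)\,\bigr|\le\eta ,
\]
where the types of $D_1,\dots,D_q$ are independent samples from $\freq_q(G)$.
The same holds for $G'$. Replacing one sample from $\freq_q(G)$ by a sample from
$\freq_q(G')$ changes the expectation by at most
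$\norm{\freq_q(G)-\freq_q(G')}$. Replacing all $q$ samples in turn, and using
$2\eta\le q^2(d+1)^{2q}/n$, proves the lemma.
\end{proof}

\section{Conclusions}

The theorem of Fichtenberger, Peng and Sohler does not depend on the locality of
hyperfiniteness. It follows from the locality of testers, the pigeonhole
principle and a geometric series. The proof also describes the hyperfinite
graphs that it finds: each is close to a union of copies of a member of $\Pi$,
which is in turn close to a union of copies of a member of $\Pi$, and so on. As
in~\cite{FPS19}, the bounds $s_i$ on the component sizes come from a compactness
argument and are not explicit.

\end{document}
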